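# Stratified sampling and the convex order: a proof by the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein, Rinott and Scarsini proved that, for a monotone integrand and an MTP₂ sampling law, refining a stratification by coordinate cuts decreases the Monte Carlo estimator in the convex order. We give a short, self-contained proof. One differentiation shows that splitting a stratum changes the law of the sample sum by a convolution square times a positive measure. The sign of the square follows from the definition of the stochastic order. The same identity proves the other five theorems of their paper.

## 1. The theorem

All sets and functions are measurable. Fix a sample size $n$ and a random element $U$. A *stratification* is a finite partition $\mathcal B$ of the state space of $U$ such that $k_B=n\,\mathbb P(U\in B)$ is a positive integer for each cell $B$. Draw $k_B$ points $V_{B,i}$ from the law of $U$ given $U\in B$, and estimate $\mathbb E f(U)$ by
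$$
W^{\mathcal B}=\frac1n\sum_{B\in\mathcal B}\sum_{i=1}^{k_B}\bigl(f(V_{B,i})+\varepsilon_{B,i}\bigr).
$$
The errors $\varepsilon_{B,i}$ are copies of a centered variable $\varepsilon$ with finite variance, possibly zero. All points and errors are independent.

For laws on $\mathbb R$, write $\mu\le_{\rm st}\nu$ if $\int h\,d\mu\le\int h\,d\nu$ for every nondecreasing $h:\mathbb R\to\mathbb R$ for which the integrals exist. Write $\mu\le_{\rm cx}\nu$ if this holds for every convex $h$. Random variables are compared through their laws.

A *sublattice* of $[0,1]^d$ is a set closed under coordinatewise minimum $\wedge$ and maximum $\vee$. A random vector is *MTP₂* if it has a density $\pi$, with respect to a product of $\sigma$-finite measures, such that
$$
\pi(x)\pi(y)\le\pi(x\wedge y)\,\pi(x\vee y)\qquad\text{for all }x,y .
$$
The density may vanish. A *coordinate cut* replaces one cell $C$ by the two cells $C\cap\{x_j<a\}$ and $C\cap\{x_j\ge a\}$, for some $j$ and $a$.

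**Theorem** (Goldstein, Rinott and Scarsini [4, Theorem 4.6]). *Let $U$ be MTP₂ on $[0,1]^d$, and let $f:[0,1]^d\to\mathbb R$ be nondecreasing in each coordinate. Let $\mathcal C$ be a stratification whose cells are sublattices. Suppose $\mathcal B$ is reached from $\mathcal C$ through a finite sequence of stratifications, each obtained from the previous one by a coordinate cut. Then*
$$
W^{\mathcal B}\le_{\rm cx}W^{\mathcal C}.
$$

## 2. Previous proofs and what is new

The only proof of the full theorem that I know is the original one. It has two parts.

**Splitting one stratum** (Lemma 1 below). The proof in [4] represents the coarse sample by a binomial number of draws from each piece and constructs a monotone coupling. It uses Wald's lemma to reduce the convex order to the increasing convex order. Following Ross and Schechner [13], it then shows by a further stochastic comparison that the expected loss is convex in the number of draws. Jensen's inequality finishes the argument.

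The Bernoulli case of this comparison is due to Hoeffding [6], and Frostig [2] studies comparisons of the same kind in risk theory. Komisarski and Rajba give a short coupling proof for one draw from each piece [10, Theorem 2.3]. The general case can be deduced from their Muirhead inequality for the convex order, which is proved through chains of majorization transfers [10, 11]. They also observed that a positive combination of convolution squares certifies a convex order inequality [11, Theorem 3.2], and we use that idea. Writing the gap between arithmetic and geometric means in terms of squares goes back to Hurwitz [7]; see also [3, 5].

**Ordering the two pieces** (Lemma 2 below). Here [4] quotes the theorem that an MTP₂ law conditioned on a sublattice is associated [9], and then converts association into stochastic order.

**What is new.** The contribution is the proof, since the statements are known.

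1. The whole splitting argument is replaced by the explicit factorization (1), which is one application of the product rule, and by two uses of the definition of $\le_{\rm st}$. It needs no coupling, random sample size, auxiliary order, majorization or induction.
2. The same factorization proves all six theorems of [4] (Section 4). It also replaces the separate arguments there by Schur concavity, by variance decomposition, and by the Karlin–Novikoff theorem [8].

For Lemma 2 we bypass association and apply the classical marginalization argument of [1, 9, 12] directly. That argument is not new. It is written out in full, so the proof of the Theorem quotes nothing beyond Fubini–Tonelli.

## 3. The proof

Products and powers of measures on $\mathbb R$ denote convolutions. A zeroth power is the unit mass at $0$.

**Lemma 1.** *Let $\mu\le_{\rm st}\nu$ be compactly supported laws, let $k,l\ge1$ be integers, and put $\lambda=(k\mu+l\nu)/(k+l)$. Then $\mu^k\nu^l\le_{\rm cx}\lambda^{k+l}$.*

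*Proof.* Put $\Delta=\nu-\mu$ and $c=kl/(k+l)$. For $0\le t\le1$, consider the laws
$$
\mu_t=(1-t)\lambda+t\mu,\qquad \nu_t=(1-t)\lambda+t\nu .
$$
They satisfy $k\mu_t'=-c\Delta$, $\;l\nu_t'=c\Delta$ and $\nu_t-\mu_t=t\Delta$. The product rule for polynomials in $t$ gives
$$
\frac{d}{dt}\,\mu_t^k\nu_t^l
=c\Delta\,(\mu_t-\nu_t)\,\mu_t^{k-1}\nu_t^{l-1}
=-ct\,\Delta^2\mu_t^{k-1}\nu_t^{l-1}.
$$
Integrating from $0$ to $1$, we obtain
$$
\boxed{\ \lambda^{k+l}-\mu^k\nu^l=\Delta^2\rho,\qquad
\rho=c\int_0^1 t\,\mu_t^{k-1}\nu_t^{l-1}\,dt\ \ge\ 0.\ }\tag{1}
$$

By hypothesis, every nondecreasing function has a nonnegative integral against $\Delta$. Let $\phi$ be convex. For $y<y'$, the function $x\mapsto\phi(x+y')-\phi(x+y)$ is nondecreasing. Hence $\psi(y)=\int\phi(x+y)\,\Delta(dx)$ is nondecreasing, and therefore
$$
\int\phi\,d(\Delta^2\rho)=\int\Bigl(\int\psi(y+z)\,\Delta(dy)\Bigr)\rho(dz)\ge0.\qquad\blacksquare
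$$

**Lemma 2.** *Let $U$ be MTP₂ and let $C$ be a sublattice. Suppose $B=C\cap\{x_j<a\}$ and $B'=C\cap\{x_j\ge a\}$ have positive probability. Then, for every nondecreasing $g:[0,1]^d\to\mathbb R$,*
$$
\mathbb E[g(U)\mid U\in B]\le\mathbb E[g(U)\mid U\in B'].
$$

*Proof.* Subtracting $g(0)$, assume $g\ge0$. Put $p=\pi\mathbf 1_C$ and $q=gp$. The hypotheses on $\pi$, $C$ and $g$ give
$$
p(x)\,q(y)\le p(x\wedge y)\,q(x\vee y)\qquad\text{for all }x,y.\tag{2}
$$

We claim that (2) survives when one coordinate is integrated out of both $p$ and $q$. We allow the value $\infty$, with $0\cdot\infty=0$. Fix values $x,y$ of the remaining coordinates and set
$$
L(s,t)=p(x,s)\,q(y,t),\qquad R(s,t)=p(x\wedge y,s)\,q(x\vee y,t).
$$
For $s\le t$, write $u=L(s,t)$, $v=L(t,s)$, $w=R(s,t)$ and $z=R(t,s)$. By (2),
$$
u,v\le w,\qquad uv=L(s,s)L(t,t)\le R(s,s)R(t,t)=wz .
$$
It follows that $u+v\le w+z$. This is trivial if $w$ is $0$ or $\infty$. Otherwise $(w-u)(w-v)\ge0$ gives $u+v\le w+uv/w\le w+z$. Thus
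$$
L(s,t)+L(t,s)\le R(s,t)+R(t,s),
$$
and by symmetry this holds for all $s,t$. Integrating in $s$ and $t$ proves the claim.

Now integrate out every coordinate except the $j$th. The resulting functions satisfy $p_j(t)q_j(s)\le p_j(s)q_j(t)$ for $s<t$. Integrating over $s<a\le t$ gives
$$
\mathbb P(U\in B')\;\mathbb E[g(U);\,U\in B]\le \mathbb P(U\in B)\;\mathbb E[g(U);\,U\in B'].\qquad\blacksquare
$$

*Proof of the Theorem.* Both pieces of a coordinate cut of a sublattice are sublattices. By transitivity, it therefore suffices to treat a single cut, of $C$ into $B$ and $B'$ as in Lemma 2.

Put $k=k_B$ and $l=k_{B'}$. Let $\mu$ and $\nu$ be the laws of $f(U)$ given $U\in B$ and given $U\in B'$. They are compactly supported because a monotone function on the cube is bounded. Lemma 2, applied to $g=h\circ f$ with $h$ nondecreasing, gives $\mu\le_{\rm st}\nu$. The law of $f(U)$ given $U\in C$ is $\lambda=(k\mu+l\nu)/(k+l)$.

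The sum of the values of $f$ at the sample points in $C$ thus has law $\mu^k\nu^l$ under $\mathcal B$ and law $\lambda^{k+l}$ under $\mathcal C$. The sum $Y$ of all the other terms, including all errors, is independent of it and has the same law in both schemes. For convex $\phi$, apply Lemma 1 to $s\mapsto\phi((s+y)/n)$ and integrate over the law of $Y$. This is legitimate because $Y$ is integrable and $\phi$ has an affine minorant. The result is $\mathbb E\phi(W^{\mathcal B})\le\mathbb E\phi(W^{\mathcal C})$. $\blacksquare$

## 4. The other five theorems of [4]

Let $U$ now take values in any measurable space, and let the stratification $\mathcal B$ refine $\mathcal C$. We can pass from $\mathcal C$ to $\mathcal B$ by detaching one cell of $\mathcal B$ at a time. So it again suffices to split one cell into two pieces, carrying $k$ and $l$ points. In each case below, $\mu$ and $\nu$ are the laws of one observation $Z$ on the two pieces. Note that (1) was derived without any order assumption.

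In the censored models, $0\le f\le1$, and each point comes with an independent threshold $T$ uniform on $[0,1]$.

**Univariate monotone integrands** [4, Theorem 4.4]. *If the state space is $[0,1]$, the cells of $\mathcal B$ are intervals and $f$ is nondecreasing, then $W^{\mathcal B}\le_{\rm cx}W^{\mathcal C}$.*

Take $Z=f(U)$ and always detach the lowest interval. Every value of $f$ on it is at most every value on the remainder, so $\mu\le_{\rm st}\nu$. Apply Lemma 1 and add the other terms as above. $\blacksquare$

**Censored integral** [4, Theorem 4.3]. *The sample mean of the observations $Z=\mathbf 1\{T\le f(U)\}$ decreases in the convex order under refinement.*

Any two Bernoulli laws are stochastically ordered, so Lemma 1 applies after the pieces are suitably labeled. $\blacksquare$

**Variance** [4, Theorem 4.1]. *If $f(U)$ is integrable, then $\operatorname{Var}W^{\mathcal B}\le\operatorname{Var}W^{\mathcal C}$.*

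Take $Z=f(U)+\varepsilon$. If $\mathbb EZ^2=\infty$, both variances are infinite. Otherwise integrate $x^2$ against (1). The two laws on its left have equal means, $\Delta$ has total mass $0$, and $\rho$ has mass $c/2$. Hence the split lowers the variance of the sample sum by $c\,(\int x\,d\Delta)^2\ge0$. $\blacksquare$

**Supremum, exact and censored** [4, Theorems 3.1 and 3.2]. *The sample maximum of the observations $Z=f(U)$, or of the observations $Z=T\,\mathbf 1\{T\le f(U)\}$, increases stochastically under refinement.*

The distribution function of the maximum is the product of those of the observations. The calculation giving (1) applies equally to the numbers $F=\mu((-\infty,s])$ and $G=\nu((-\infty,s])$, with ordinary multiplication. It gives the arithmetic–geometric mean inequality
$$
F^kG^l\le\Bigl(\frac{kF+lG}{k+l}\Bigr)^{k+l}.
$$
So a split can only lower the distribution function of the maximum at each $s$. $\blacksquare$

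## 5. Two remarks

**Unbounded integrands.** Lemma 1 needs only finite means. Its proof is unchanged for Lipschitz convex $\phi$. Every convex $\phi:\mathbb R\to\mathbb R$ is an increasing limit of such functions, so monotone convergence applies. The univariate result therefore also holds for integrable $f(U)$ on any totally ordered space.

**A correlation inequality is part of the Theorem.** Take $n=2$, no errors, and a cut of the whole cube by $G=\{x_j\ge a\}$ with $\mathbb P(U\in G)=1/2$. For an increasing set $A$, put
$$
\alpha=\mathbb P(U\in A\mid U\notin G),\qquad \beta=\mathbb P(U\in A\mid U\in G).
$$
For $f=\tfrac12(\mathbf 1_A+\mathbf 1_{A\cap G})$ and $\phi(w)=(4w-2)_+$, we have
$$
\mathbb E\phi(W^{\mathcal C})-\mathbb E\phi(W^{\mathcal B})
=\tfrac12(\alpha\beta+\beta^2)-\alpha\beta=\tfrac12\beta(\beta-\alpha).
$$
Thus the Theorem itself implies $\alpha\le\beta$ whenever $\beta>0$, which is the conclusion of Lemma 2 for this cut and $g=\mathbf 1_A$. When $U$ has independent coordinates and the cells are boxes, Lemma 2 is immediate, because the two conditional laws differ only in coordinate $j$. In that case Lemma 1 is the whole proof.
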